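\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}[1]{\noindent{\bf Proof of #1.}}{\hfill$\square$\medskip}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wbk}{\bar W^{k,1}}
\newcommand{\vip}{\vskip0.2cm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}

\begin{document}

\title{A short proof of density regularity for one-dimensional S.D.E.s
with a state-dependent jump rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fournier showed in 2007 that the solution of a real Poisson-driven
S.D.E., whose jump rate depends on the position, has a smooth density when
the coefficients are regular and the jump kernel dominates smooth measures of
large mass. We give a short proof of this theorem, with the same assumptions
and the same order of smoothness. We approximate the process by a Markov chain
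run on a Poisson clock, and we prove two elementary inequalities about one step
of this chain. The decay of the Fourier transform then follows from a scalar
recursion. The proof uses neither the Fokker-Planck equation nor stopping times.
\end{abstract}

{\it Key words}: Jump processes, State-dependent intensity, Smooth densities,
Doeblin-Fortet inequality.

{\it MSC 2020}: 60H10, 60J76.

\section{Introduction}\label{intro}

Let $(X^x_t)_{t\geq 0}$ be the real Markov process issued from $x$ whose
generator is
\begin{equation*}
{\cal L}\phi(y)=b(y)\phi'(y)+\gamma(y)\int_G
\big[\phi(y+h(y,z))-\phi(y)\big]\,q(dz),
\end{equation*}
where $q$ is a nonnegative, typically infinite, measure on a measurable space
$G$. This process follows the vector field $b$ and, when at $y$, makes jumps of
size $h(y,z)$ with intensity $\gamma(y)q(dz)$. The question is whether these
jumps give $X^x_t$ a smooth density.

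\vip

For constant $\gamma$, answers were obtained through various forms of Malliavin
calculus by Bismut \cite{bi}, Bichteler-Gravereaux-Jacod \cite{bgj} and Picard
\cite{pi}. When $\gamma$ varies, the usual S.D.E. for $X^x$ has a discontinuous
coefficient, and these methods do not apply directly. Fournier \cite{f} treated
this case by showing that one well-chosen jump creates regularity, and that the
later motion does not destroy it.

Bally-Cl\'ement \cite{bcl} and Bally-Caramellino \cite{bca} then obtained smooth
densities for state-dependent rates in any dimension. They take $G=\rr^d$ and
$q$ absolutely continuous, whereas $G$ is an abstract space in \cite{f}.
Bally-Goreac-Rabiet \cite{bgr} gave conditions for such semigroups to preserve
$C^k_b$. As far as we know, the original proof has remained the only one of the
theorem of \cite{f} in its full generality.

\vip

That proof has two parts, and we replace each by an inequality for a single
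step of a Markov chain.

$\bullet$ The analytic part of \cite{f} propagates a Sobolev norm. It proves
that an approximate Fokker-Planck equation is well-posed, estimates the higher
derivatives of the inverses of the jump maps, builds regular solutions by Picard
iteration, and differentiates their $L^1$ norms in time. We only need to know
what one attempted jump does to a measure (Proposition \ref{onejump}), and we
invert no map.

$\bullet$ The probabilistic part of \cite{f} adds marks to the Poisson measure,
builds a regularizing stopping time, identifies the conditional law at that
time, and applies the strong Markov property and a maximal moment bound. We only
subtract a measure from a transition kernel (inequality (\ref{df}) below).

\vip

The argument runs as follows.

(a) Up to an error which tends to $0$, $X^x$ is a Markov chain with kernel $Q$,
run on a Poisson clock of large rate $\lambda$.

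(b) The kernel $Q$ almost commutes with differentiation. Hence one step
multiplies a negative Sobolev norm of a test function by at most
$1+\kappa/\lambda$, where $\kappa$ is a fixed constant.

(c) Each $Q(y,\cdot)$ contains, up to a small error, a smooth measure of mass
$n/\lambda$, against which oscillating functions average out. Hence one step
multiplies a weighted supremum norm by at most $1+(\kappa-n)/\lambda$, up to a
term controlled by the negative norm.

(d) We iterate these two bounds, starting from $e^{i\xi y}$, whose negative norm
is at most $|\xi|^{-k}$, and we take $n$ of order $\log|\xi|$.

\vip

Several ingredients come from \cite{f}: the principle of creating and then
propagating regularity, the Sobolev norm, the approximating process and the
final choice of $n$. Moreover, identity (\ref{comm}) is a one-step counterpart
of the splitting in the proof of \cite[Lemma 4.4]{f}. The Poisson clock in (a)
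is Jensen's uniformization \cite{j}, called the fictive shock representation in
\cite{bgr}, and the comparison of solutions in $L^1$ goes back to Graham
\cite{g}. Point (c) combines Doeblin's minorization idea and weighted norms, for
which see \cite{mt}, into a two-norm inequality of the type introduced by
Doeblin-Fortet \cite{dof} and Lasota-Yorke \cite{ly}. Splittings of kernels were
used to study invariant densities by L\"ocherbach \cite{lo} and
Bena\"{\i}m-Bichard \cite{bb}. Loher-Mooney-Mouhot \cite{lmm} obtain Fourier
decay by iterating a Doeblin-type contraction, for kinetic equations whose
Fourier modes decouple.

\vip

Section \ref{results} contains the statements. The theorem is proved in Section
\ref{mainproof}, and the estimate for one jump in Section \ref{propasmooth}.

\section{Results}\label{results}

We work with the equation
\begin{equation}\label{sde}
X^x_t=x+\int_0^t b(X^x_s)\,ds+\int_0^t\!\int_0^\infty\!\!\int_G
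h(X^x_{s-},z)\indiq_{\{u\leq\gamma(X^x_{s-})\}}N(ds,du,dz).
\end{equation}
The assumptions are those of \cite{f}, and we keep their names. We write $C^k_b$
for the $C^k$ functions on $\rr$ whose derivatives of order $0,\dots,k$ are
bounded. Derivatives of $h(y,z)$ are always taken in $y$.

\vip

{\bf Assumption $(I)$:} $N$ is a Poisson measure on
$[0,\infty)\times[0,\infty)\times G$ with intensity $ds\,du\,q(dz)$.

\vip

{\bf Assumption $(A_{k,p})$:} We have $b,\gamma\in C^k_b$ and $\gamma\geq0$. The
map $h$ is measurable, $C^k$ in $y$, and satisfies $|h^{(l)}(y,z)|\leq\eta(z)$
for all $y$, $z$ and $0\leq l\leq k$, for some
$\eta\in L^1(G,q)\cap L^p(G,q)$.

\vip

Under $(I)$ and $(A_{1,1})$, equation (\ref{sde}) has a unique c\`adl\`ag
adapted solution, see \cite{g} or \cite[Section 2]{bgr}. Apart from textbook
facts, this is the only result that we quote, and it only serves to define
$X^x$.

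\subsection{Propagation of smoothness}

For $k\geq0$, let $\wbk$ be the space of finite signed measures $f$ on $\rr$
whose distributional derivatives up to order $k$ are finite signed measures. Its
norm is
\begin{equation}\label{dual}
\|f\|_k=\sum_{l=0}^k\|f^{(l)}\|_{TV}
=\sum_{l=0}^k\sup\Big\{\int\phi^{(l)}df:\
\phi\in C^\infty_c,\ |\phi|\leq1\Big\},
\end{equation}
and a finite signed measure lies in $\wbk$ exactly when the last expression is
finite. The Leibniz formula holds for the product of a function in $C^k_b$ and a
measure in $\wbk$. If $f\in\wbk$ with $k\geq1$, then $f$ has the density
$y\mapsto f'((-\infty,y])$, and $k$ integrations by parts are allowed in its
Fourier transform. Thus, for $\e>0$ and $\xi\ne0$,
\begin{equation}\label{facts}
|f|([-\e,\e])\leq2\e\|f\|_k,\qquad
\Big|\int e^{i\xi y}f(dy)\Big|\leq|\xi|^{-k}\|f\|_k.
\end{equation}

A Markov kernel $J$ acts on functions by $J\phi(y)=\int\phi(y')J(y,dy')$, and on
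finite signed measures by $\int\phi\,d(fJ)=\int J\phi\,df$. It satisfies
$\|fJ\|_0\leq\|f\|_0$. We will use the kernels
\begin{equation*}
J_{g,a}\phi(y)=(1-g(y))\phi(y)+g(y)\phi(y+a(y)),
\end{equation*}
which describe a jump of size $a(y)$ accepted with probability $g(y)$.

\begin{pro}\label{onejump}
Let $k\geq1$, $c>0$ and $\sigma\geq0$. Let $g,a\in C^{k+1}_b$ satisfy
$0\leq g\leq1$, $1+a'\geq c$, and $|a^{(l)}|\leq\sigma$ for $0\leq l\leq k+1$.
Then for all $f\in\wbk$,
\begin{equation*}
\|fJ_{g,a}\|_k\leq\big(1+K(\sigma+\sigma^k)\big)\|f\|_k,
\end{equation*}
where $K$ depends only on $k$, $c$ and $\max_{l\leq k+1}\|g^{(l)}\|_\infty$.
\end{pro}

The point is that the factor is $1+O(\sigma)$ for small $\sigma$, although the
derivatives of $g$ need not be small. This makes the cost of infinitely many
small jumps summable. The next assumption allows us to take $a=h(\cdot,z)$.

\vip

{\bf Assumption $(S)$:} For some $c_0>0$, we have $1+h'\geq c_0$ on
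$\rr\times G$.

\subsection{Regularization}

The jump kernel of the process is $\mu(y,A)=\gamma(y)\,q(\{z:h(y,z)\in A\})$,
for Borel sets $A\subset\rr$.

\vip

{\bf Assumption $(H_{k,p,\theta})$:} There are a constant $C>0$ and nonnegative
kernels $\mu_n(y,dv)$ on $\rr$, $n=1,2,\dots$, such that for every $n$:

(i) $\mu_n(y,\cdot)\leq\mu(y,\cdot)$ and $\mu_n(y,\rr)\geq n$ for all $y\in\rr$;

(ii) the function $y\mapsto\mu_n(y,\rr)$ is locally bounded;

(iii) $\|\mu_n(y,\cdot)\|_k\leq C(1+|y|^p)e^{\theta n}\mu_n(y,\rr)$ for all
$y\in\rr$.

\vip

We can now state the result, which is \cite[Theorem 2.3]{f}.

\begin{theo}\label{main}
Suppose that $(I)$, $(A_{k+1,p})$, $(S)$ and $(H_{k,p,\theta})$ hold, with
$p\geq k+1\geq3$ and $\theta>0$. Let $x\in\rr$.

(a) If $t>\theta/(k-1)$, then $X^x_t$ has a density, and this density belongs to
$C^j_b$ for every integer $j$ with $0\leq j<kt/(\theta+t)-1$.

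(b) If $(H_{k,p,\theta})$ is satisfied for every $\theta>0$, then $X^x_t$ has a
density in $C^{k-2}_b$ for every $t>0$.
\end{theo}

\subsection{Comments}

The proof needs slightly less than what is assumed. It uses $\mu_n(y,\cdot)$ for
one $y$ at a time. So these measures need not depend measurably on $y$, and (ii)
can be replaced by $\mu_n(y,\rr)<\infty$. The condition $p\geq k+1$ can be
relaxed to $p\geq k$.

\vip

The Fourier bound (\ref{decay}) that we reach has the same exponent as that of
\cite{f}, and its dependence on $t$ and $x$ is explicit.

\vip

We do not use the continuous-time estimate \cite[Proposition 2.2]{f}, but it
follows from Steps 1 and 2 below, where $(H_{k,p,\theta})$ plays no role.
Indeed, by (\ref{poisson}) and (\ref{q1}), the semigroup of the approximating
process has norm at most $e^{\kappa t}$ on $\wbk$. This bound passes to the
semigroup of $X$ by (\ref{conv}), dominated convergence and (\ref{dual}).

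\section{Smoothness of the density}\label{mainproof}

We take Proposition \ref{onejump} for granted until Section \ref{propasmooth}.

\vip

\begin{proof}{Theorem \ref{main}}
Fix an integer $n\geq1$, and let $\e\in(0,1/n]$ satisfy
$\e\|b'\|_\infty\leq1/2$. The constants $K$ (which may vary) and $\kappa$ depend
only on the data in $(A_{k+1,p})$ and $(S)$. In particular, they do not depend
on $n$ or $\e$.

\vip

{\bf Step 1.} We first reduce the problem to a Markov chain. Put
$\Gamma=1+\|\gamma\|_\infty$ and $G_\e=\{\eta>\e\}$, so that $q(G_\e)<\infty$.
Let $M$ be a Poisson process of rate $1/\e$, independent of $N$, and define $Y$
by
\begin{equation*}
Y_t=x+\e\int_0^t b(Y_{s-})\,dM_s+\int_0^t\!\int_0^\Gamma\!\!\int_{G_\e}
h(Y_{s-},z)\indiq_{\{u\leq\gamma(Y_{s-})\}}N(ds,du,dz).
\end{equation*}
The atoms which drive this equation arrive at the finite rate
$\lambda=1/\e+\Gamma q(G_\e)$ and carry i.i.d. marks. At each of them, $Y$ makes
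one step according to the Markov kernel
\begin{equation}\label{defq}
Q=\frac1{\lambda\e}\,J_{1,\e b}
+\frac\Gamma\lambda\int_{G_\e}J_{\gamma/\Gamma,\,h(\cdot,z)}\,q(dz).
\end{equation}
Hence, for bounded Borel $\phi$,
\begin{equation}\label{poisson}
E[\phi(Y_t)]=e^{-\lambda t}\sum_{m\geq0}\frac{(\lambda t)^m}{m!}\,Q^m\phi(x).
\end{equation}

Set $\Delta(t)=E|X^x_t-Y_t|$, which is at most $Kt$. The martingale
$\int_0^tb(Y_{s-})(\e\,dM_s-ds)$ has second moment at most
$\e t\|b\|_\infty^2$. Moreover $b$ is Lipschitz, and
\begin{align*}
&\int_0^\infty\big|h(y,z)\indiq_{\{u\leq\gamma(y)\}}
-h(y',z)\indiq_{\{u\leq\gamma(y')\}}\big|\,du\\
&\qquad\leq\Gamma|h(y,z)-h(y',z)|+\eta(z)|\gamma(y)-\gamma(y')|
\leq K\eta(z)|y-y'|.
\end{align*}
Subtracting the equations for $X^x$ and $Y$ therefore gives
\begin{equation*}
\Delta(t)\leq K\sqrt{\e t}+Kt\int_{\{\eta\leq\e\}}\eta\,dq
+K\int_0^t\Delta(s)\,ds.
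\end{equation*}
Since $\eta\in L^1(G,q)$, Gronwall's lemma shows that
\begin{equation}\label{conv}
\lim_{\e\to0}E|X^x_t-Y_t|=0.
\end{equation}

{\bf Step 2.} Let $V(y)=(1+|y|)^p$, and let $Q_y$ be the law of the increment of
the chain from $y$, so that $Q\phi(y)=\int\phi(y+v)Q_y(dv)$. We claim that there
is $\kappa>0$ such that, with $\rho=1+\kappa/\lambda$, for all $f\in\wbk$ and
$y\in\rr$,
\begin{gather}
\|fQ\|_k\leq\rho\|f\|_k,\label{q1}\\
\int V\,dQ_y\leq\rho,\label{q2}\\
\lambda\,Q_y(dv)\geq\indiq_{\{|v|>\e\}}\,\mu(y,dv).\label{q3}
\end{gather}
Proposition \ref{onejump} applies to each kernel in the mixture (\ref{defq}),
with $(c,\sigma)=(1/2,K\e)$ for the first one and $(c,\sigma)=(c_0,\eta(z))$ for
the others. Since $k\leq p$, each of them has norm at most
$1+K(\sigma+\sigma^p)$ on $\wbk$. Its increments $v$ also satisfy
$V(v)\leq(1+\sigma)^p\leq1+K(\sigma+\sigma^p)$. The average of $\sigma+\sigma^p$
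over the mixture is at most
\begin{equation*}
\frac{K\e}{\lambda\e}+\frac\Gamma\lambda\int_G(\eta+\eta^p)\,dq
\leq\frac K\lambda.
\end{equation*}
This gives (\ref{q2}). It also gives (\ref{q1}), because by (\ref{dual}) the
norm of an average is at most the average of the norms. Finally (\ref{q3}) holds
because $|h(y,z)|>\e$ implies $z\in G_\e$.

\vip

{\bf Step 3.} For a Borel function $\phi:\rr\to\mathbb C$ with $|\phi|\leq1$,
set
\begin{equation*}
|\phi|_V=\sup_{y\in\rr}\frac{|\phi(y)|}{V(y)},\qquad
|\phi|_{-k}=\sup_{\|f\|_k\leq1}\Big|\int\phi\,df\Big|.
\end{equation*}
Let $\alpha=n/\lambda$, and note that $\alpha\leq n\e\leq1\leq\rho$. The two
inequalities on which the proof rests are
\begin{align}
|Q\phi|_{-k}&\leq\rho\,|\phi|_{-k},\label{weak}\\
|Q\phi|_V&\leq(\rho-\alpha)|\phi|_V
+\alpha\,Ce^{\theta n}\big(|\phi|_{-k}+4\e\big).\label{df}
\end{align}
The first is the dual form of (\ref{q1}). To prove the second, fix $y$ and
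consider the probability measure $\nu=\mu_n(y,\cdot)/\mu_n(y,\rr)$. By
$(H_{k,p,\theta})$ and (\ref{facts}),
\begin{equation*}
n\nu\leq\mu(y,\cdot),\qquad\|\nu\|_k\leq Ce^{\theta n}V(y),\qquad
\beta:=\nu([-\e,\e])\leq2\e\|\nu\|_k.
\end{equation*}
Thanks to (\ref{q3}), we can write
\begin{equation*}
Q_y(dv)=R(dv)+\alpha\indiq_{\{|v|>\e\}}\nu(dv)\qquad\hbox{with } R\geq0.
\end{equation*}
By (\ref{q2}) and $V\geq1$, we have $\int V\,dR\leq\rho-\alpha+\alpha\beta$.
Since $|\phi|\leq1\leq V$ and $V(y+v)\leq V(y)V(v)$, we also have
$|\phi(y+v)|\leq\min\{1,|\phi|_VV(y)\}\,V(v)$. Consequently,
\begin{equation*}
\Big|\int\phi(y+v)R(dv)\Big|\leq(\rho-\alpha)|\phi|_VV(y)+\alpha\beta.
\end{equation*}
Next, $\|\cdot\|_k$ is invariant under translations, so that
\begin{equation*}
\Big|\int_{\{|v|>\e\}}\phi(y+v)\nu(dv)\Big|\leq|\phi|_{-k}\|\nu\|_k+\beta.
\end{equation*}
Together, these bounds give
\begin{equation*}
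|Q\phi(y)|\leq(\rho-\alpha)|\phi|_VV(y)
+\alpha\|\nu\|_k\big(|\phi|_{-k}+4\e\big),
\end{equation*}
and (\ref{df}) follows on dividing by $V(y)$.

\vip

{\bf Step 4.} It remains to iterate. Let $|\xi|>1$, $\phi_0(y)=e^{i\xi y}$ and
$\phi_m=Q^m\phi_0$. Then $|\phi_m|\leq1$, and
$|\phi_m|_{-k}\leq\rho^m|\xi|^{-k}$ by (\ref{facts}) and (\ref{weak}). With
$B=Ce^{\theta n}(|\xi|^{-k}+4\e)$, inequality (\ref{df}) yields
\begin{equation*}
|\phi_{m+1}|_V\leq(\rho-\alpha)|\phi_m|_V+\alpha\rho^mB.
\end{equation*}
As $|\phi_0|_V=1$, we get $|\phi_m|_V\leq(\rho-\alpha)^m+\rho^mB$ by induction.
We insert this in (\ref{poisson}). Since $\lambda(\rho-1)=\kappa$ and
$\lambda\alpha=n$, we find
\begin{equation*}
\big|E[e^{i\xi Y_t}]\big|\leq V(x)\,e^{\kappa t}\big(e^{-nt}+B\big).
\end{equation*}
Letting $\e\to0$ and using (\ref{conv}), we obtain, for every $n\geq1$,
\begin{equation*}
\big|E[e^{i\xi X^x_t}]\big|\leq V(x)\,e^{\kappa t}
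\big(e^{-nt}+Ce^{\theta n}|\xi|^{-k}\big).
\end{equation*}
The choice $n=\lceil\frac k{\theta+t}\log|\xi|\rceil$ gives, for all $|\xi|>1$,
\begin{equation}\label{decay}
\big|E[e^{i\xi X^x_t}]\big|\leq(1+Ce^\theta)\,e^{\kappa t}(1+|x|)^p\,
|\xi|^{-kt/(\theta+t)}.
\end{equation}
If $0\leq j<kt/(\theta+t)-1$, the function $(1+|\xi|)^jE[e^{i\xi X^x_t}]$ is
thus integrable, and Fourier inversion provides a density in $C^j_b$. The value
$j=0$ is allowed exactly when $t>\theta/(k-1)$. This proves (a). For (b), given
$t>0$, take $\theta<t/(k-1)$. Then $kt/(\theta+t)-1>k-2\geq0$, and (a) applies
with $j=k-2$.
\end{proof}

\section{Propagation of smoothness}\label{propasmooth}

We compare $(fJ_{g,a})^{(l)}$ with $f^{(l)}J_{g,a}$. The second measure has
total variation at most $\|f^{(l)}\|_0$, so it is enough to show that the
difference is small.

\vip

\begin{proof}{Proposition \ref{onejump}}
Write $J=J_{g,a}$ and $T(y)=y+a(y)$, and let $T_*r$ be the image of a finite
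signed measure $r$ under $T$. Then $\|T_*r\|_0\leq\|r\|_0$ and
\begin{equation}\label{fj}
rJ=r+(T_*-I)(gr).
\end{equation}

{\bf Step 1.} We show that for $r\in\bar W^{1,1}$,
\begin{equation}\label{move}
\|(T_*-I)r\|_0\leq\sigma\|r\|_1.
\end{equation}
Let $\phi\in C^\infty_c$ with $|\phi|\leq1$, and put
$\psi(y)=\int_y^{T(y)}\phi(v)\,dv$. Then $\psi\in C^1_c$, $|\psi|\leq\sigma$,
and $\phi\circ T-\phi=\psi'-a'\,(\phi\circ T)$. Hence
\begin{equation*}
\int(\phi\circ T-\phi)\,dr=-\int\psi\,dr'-\int a'\,(\phi\circ T)\,dr
\leq\sigma\|r'\|_0+\sigma\|r\|_0.
\end{equation*}

{\bf Step 2.} We show that for $r\in\wbk$ and $1\leq l\leq k$,
\begin{equation}\label{push}
\big\|(T_*r)^{(l)}-T_*(r^{(l)})\big\|_0\leq K(\sigma+\sigma^k)\|r\|_k.
\end{equation}
Let $w=1/(1+a')$, which belongs to $C^k_b$, and let $Dr=(wr)'$. For
$\phi\in C^\infty_c$,
\begin{equation*}
\int(\phi'\circ T)\,dr=\int(\phi\circ T)'\,w\,dr=-\int(\phi\circ T)\,d(Dr).
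\end{equation*}
This says that $(T_*r)'=T_*(Dr)$. Since $D$ maps $\bar W^{j,1}$ into
$\bar W^{j-1,1}$ for $1\leq j\leq k$, we can iterate, and
$(T_*r)^{(l)}=T_*(D^lr)$. The left side of (\ref{push}) is therefore at most
$\|D^lr-r^{(l)}\|_0$.

Now $D^lr-w^lr^{(l)}$ is a linear combination, with coefficients that do not
depend on $a$ or $r$, of the measures
\begin{equation*}
w^s\,a^{(i_1)}\cdots a^{(i_m)}\,r^{(j)},
\end{equation*}
where $0\leq s\leq2l$, $1\leq m\leq l$, $2\leq i_1,\dots,i_m\leq l+1$ and
$0\leq j<l$. This follows by induction on $l$ from $w'=-w^2a''$. Indeed
$Dr=wr'-w^2a''r$, and each further application of $D$ multiplies by $w$ and then
either creates one more factor $wa''$, or raises the order of one derivative of
$a$ or $r$ by one.

As $0<w\leq1/c$ and $\sigma^m\leq\sigma+\sigma^k$, each of these measures has
total variation at most $K(\sigma+\sigma^k)\|r\|_k$. Finally
$|w^l-1|\leq K|w-1|=Kw|a'|\leq K\sigma$, and (\ref{push}) is proved.

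\vip

{\bf Step 3.} Let $f\in\wbk$ and $1\leq l\leq k$. Applying (\ref{fj}) to $f$ and
to $f^{(l)}$, we get
\begin{equation}\label{comm}
\begin{split}
(fJ)^{(l)}=f^{(l)}J&+\Big[(T_*(gf))^{(l)}-T_*\big((gf)^{(l)}\big)\Big]\\
&+(T_*-I)\Big[(gf)^{(l)}-gf^{(l)}\Big].
\end{split}
\end{equation}
We bound the second term by (\ref{push}), using $\|gf\|_k\leq K\|f\|_k$. In the
third term, the bracket equals $\sum_{j<l}\binom lj g^{(l-j)}f^{(j)}$. It does
not involve $f^{(l)}$, and $g\in C^{k+1}_b$, so its norm $\|\cdot\|_1$ is at
most $K\|f\|_k$, and (\ref{move}) applies. Thus
\begin{equation*}
\|(fJ)^{(l)}\|_0\leq\|f^{(l)}\|_0+K(\sigma+\sigma^k)\|f\|_k.
\end{equation*}
We conclude by summing over $l=1,\dots,k$ and adding $\|fJ\|_0\leq\|f\|_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bca} V. Bally, L. Caramellino, {\it Convergence and regularity of
probability laws by using an interpolation method}, Ann. Probab. 45 (2017),
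1110--1159.

\bibitem{bcl} V. Bally, E. Cl\'ement, {\it Integration by parts formula and
applications to equations with jumps}, Probab. Theory Related Fields 151 (2011),
613--657; arXiv:0911.3017.

\bibitem{bgr} V. Bally, D. Goreac, V. Rabiet, {\it Regularity and stability for
the semigroup of jump diffusions with state-dependent intensity}, Ann. Appl.
Probab. 28 (2018), 3028--3074; arXiv:1707.02713.

\bibitem{bb} M. Bena\"{\i}m, A. Bichard, {\it Regularity of invariant densities
for random switching between two linear ODEs in $\rr^d$}, arXiv:2406.17891
(2024).

\bibitem{bgj} K. Bichteler, J.-B. Gravereaux, J. Jacod, {\it Malliavin calculus
for processes with jumps}, Gordon and Breach, 1987.

\bibitem{bi} J.-M. Bismut, {\it Calcul des variations stochastique et processus
de sauts}, Z. Wahrsch. Verw. Gebiete 63 (1983), 147--235.

\bibitem{dof} W. Doeblin, R. Fortet, {\it Sur des cha\^{\i}nes \`a liaisons
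compl\`etes}, Bull. Soc. Math. France 65 (1937), 132--148.

\bibitem{f} N. Fournier, {\it Smoothness of the law of some one-dimensional
jumping S.D.E.s with non-constant rate of jump}, Electron. J. Probab. 13 (2008),
135--156. Statements are numbered as in arXiv:0704.3922 (2007).

\bibitem{g} C. Graham, {\it McKean-Vlasov It\^o-Skorohod equations, and
nonlinear diffusions with discrete jump sets}, Stochastic Process. Appl. 40
(1992), 69--82.

\bibitem{j} A. Jensen, {\it Markoff chains as an aid in the study of Markoff
processes}, Skand. Aktuarietidskr. 36 (1953), 87--91.

\bibitem{ly} A. Lasota, J.A. Yorke, {\it On the existence of invariant measures
for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973),
481--488.

\bibitem{lo} E. L\"ocherbach, {\it Absolute continuity of the invariant measure
in piecewise deterministic Markov processes having degenerate jumps},
arXiv:1601.07123 (2016).

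\bibitem{lmm} A. Loher, C. Mooney, C. Mouhot, {\it D\"oblin-Fourier cancellation
and kinetic Aleksandrov estimates}, arXiv:2610.03083 (2026).

\bibitem{mt} S.P. Meyn, R.L. Tweedie, {\it Markov chains and stochastic
stability}, Springer, 1993.

\bibitem{pi} J. Picard, {\it On the existence of smooth densities for jump
processes}, Probab. Theory Related Fields 105 (1996), 481--511.

\end{thebibliography}

\end{document}
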